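\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CO{\mathcal{O}}
\def\CP{\mathcal{P}}
\def\CS{\mathcal{S}}
\def\g{\mathfrak{g}}
\def\n{\mathfrak{n}}
\def\fa{\mathfrak{a}}
\def\fv{\mathfrak{v}}
\def\fu{\mathfrak{u}}
\def\bs{\backslash}
\def\tM{\widetilde M}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Entire heat kernel transforms]{Entire heat kernel transforms and a characterization of nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
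We show that a compact aspherical analytic Riemannian manifold is an infranilmanifold with a left-invariant metric if and only if the heat kernel transform of its universal cover extends, with Gaussian bounds, to an algebraic complexification. Without asphericity, such bounds force the fundamental group to be virtually nilpotent. We also show that the heat kernel of a left-invariant metric on a Lie group is entire exactly when the group has polynomial growth.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete analytic Riemannian manifold with Laplacian $\Delta$, and let $t>0$. The functions $e^{t\Delta}f$ continue holomorphically to a common complex neighbourhood $M_\C$ of $M$, and
$$T_t: f\mapsto (e^{t\Delta}f)^\sim\in\CO(M_\C)$$
is the heat kernel transform. Kr\"otz, Thangavelu and Xu \cite{KTX2} set two tasks: to find the right tube $M_\C$, and to describe the image of $T_t$. This paper is about the first. The tubes in use are the following:
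\begin{itemize}
\item $\C^n$ for Euclidean space \cite{B};
\item $U_\C$ and $U_\C/K_\C$ for compact groups and compact symmetric spaces \cite{H}, \cite{S};
\item the complexified group for the Heisenberg group and certain motion groups \cite{KTX1}, \cite{Se}, and its quotient for the standard Heisenberg nilmanifold \cite{KTX2};
\item the complex crown for a symmetric space $G/K$ of the non-compact type \cite{KS}, \cite{KOS}, and tubes of finite radius for its compact quotients when $G$ is complex \cite{HM}.
\end{itemize}

In the first three cases the transform is entire: the tube is a whole affine variety, or a quotient of one. In the last case it is not. All these results rest on explicit harmonic analysis, and it was pointed out in \cite{KTX2} that the examples understood up to then were all symmetric. This leaves open how far the entire transform persists when there is no formula for the heat kernel, and whether it can occur without symmetry.

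Our main result, Theorem \ref{main}, answers this for transforms which obey the analogue
\begin{equation}\label{intro}
|T_tf(z)|\le C\,e^{C(1+|z|)^A/t}\,\|f\|_\infty\qquad(t\ge1)
\end{equation}
of the Euclidean estimate. Let $M$ be compact. Suppose that its universal cover is a real form of an affine variety, that the deck transformations have polynomial growth, and that \eqref{intro} holds on the variety. We show that $\pi_1(M)$ is virtually nilpotent and that a finite cover of $M$ fibres over a nilmanifold with simply connected fibres. If $M$ is aspherical, then it is \emph{isometric} to an infranilmanifold with a left-invariant metric. No local symmetry is assumed here. Conversely, \eqref{intro} holds for every infranilmanifold, of any step and with any left-invariant metric.

The converse comes from a theorem on Lie groups in which no bounds are assumed: the heat kernel of a left-invariant metric on a simply connected group $G$ extends to all of $G_\C$ if and only if $G$ has polynomial volume growth (Theorem \ref{lie}). For such groups, every holomorphic function on the complexification of a compact quotient $\Gamma\bs G$ is a convergent series of eigenfunctions. The closest earlier work is that of Goodman \cite{G1}, \cite{G2} and Penney \cite{P}. They found that unitary representations of solvable groups have dense sets of entire vectors when the group has polynomial growth, and that this condition is needed. What is new in Theorem \ref{lie} is that the heat semigroup of an arbitrary left-invariant metric produces entire vectors, just as it produces analytic vectors in Nelson's theorem \cite{Ne}.

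For Theorem \ref{lie} we use the gradient estimate of Saloff-Coste \cite{SC}. For Theorem \ref{main} we use semialgebraic geometry and Gromov's theorem \cite{Gr}. The idea of letting the group act on a finite-dimensional space of functions of polynomial growth comes from Colding--Minicozzi \cite{CM} and Kleiner \cite{Kl}, and the construction in Lemma \ref{theta} is the usual one of correctors \cite{AL}, \cite{A}. We do not describe the image of $T_t$ as a Bergman space.

\section{Algebraic complexifications and the heat kernel transform}

\subsection{Gaussian complexifications}

Let $M=\Gamma\bs\tM$ be a compact connected analytic Riemannian manifold of dimension $n$, with universal cover $\tM$. We write $d$ for the distance on $\tM$, $k_t(x,y)$ for its heat kernel and $P_t=e^{t\Delta}$. For $z\in\C^\nu$ put $\la z\ra=1+|z|$. The letter $C$ denotes constants which may change from line to line.

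An \emph{algebraic complexification} of $\tM$ is a smooth irreducible affine variety $\tM_\C\subset\C^\nu$ defined over $\R$, together with an analytic identification of $\tM$ with a connected component of $\tM_\C\cap\R^\nu$, such that each $\gamma\in\Gamma$ satisfies
\begin{equation}\label{temp}
\la\gamma x\ra\le C_\gamma\la x\ra^{C_\gamma}\qquad(x\in\tM).
\end{equation}
Condition \eqref{temp} holds if $\Gamma$ acts by polynomial maps, whose degrees need not be bounded. The metric is not required to be algebraic, or to extend to $\tM_\C$.

We call $\tM_\C$ \emph{Gaussian} if there are $C,A>0$ such that, for all $t\ge1$ and $f\in L^\infty(\tM)$, the function $P_tf$ has an extension $T_tf\in\CO(\tM_\C)$ with
\begin{equation}\label{gauss}
|T_tf(z)|\le C\,e^{C\la z\ra^A/t}\,\|f\|_\infty\qquad(z\in\tM_\C).
\end{equation}

{\bf Examples:} (a) For a flat torus, $\C^n$ is Gaussian, since $|T_tf(z)|\le e^{|\operatorname{Im}z|^2/4t}\|f\|_\infty$.

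(b) Let $N$ be a simply connected nilpotent Lie group with a left-invariant metric. Every isometry of $N$ is an automorphism followed by a left translation \cite{W}. By an \emph{infranilmanifold} we mean a compact Riemannian manifold whose universal cover is isometric to such an $N$. In exponential coordinates $N_\C=\C^n$ is an algebraic complexification. We will see that it is Gaussian.

(c) Compact locally symmetric spaces of the non-compact type have algebraic complexifications, namely $G_\C/K_\C$. So do all infrasolvmanifolds \cite{Ba}. Hence the restrictions found below are due to \eqref{gauss}.

\subsection{Basic properties of the heat semigroup and of entire vectors}

The Ricci curvature of $\tM$ is bounded below. It follows in the standard way that solutions of the heat equation of polynomial growth are determined by their initial values, and that
\begin{equation}\label{tail}
\int_{\tM}k_t(x,y)\,dy=1,\qquad \int_{\tM}k_t(x,y)\,e^{d(x,y)}\,dy\le Ce^{Ct}.
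\end{equation}
The next lemma holds on any complete manifold.

\begin{lem}\label{imm}
Let $t>0$ and let $\xi$ be a tangent vector with $\xi P_tf=0$ for all $f\in L^2\cap L^\infty$. Then $\xi=0$.
\end{lem}

\begin{proof}
For $f\in C_c^\infty$ the function $s\mapsto\xi P_sf$ is analytic for $s>0$, vanishes for $s\ge t$, and tends to $\xi f$ as $s\to0$.
\end{proof}

Now let $G$ be a simply connected Lie group with a left-invariant metric and Lie algebra $\g$. Let $G_\C$ be the simply connected complex group with Lie algebra $\g_\C$, equipped with the corresponding left-invariant Hermitian metric. In either group $|g|$ is the distance from $g$ to the identity. Holomorphic extension always refers to the canonical map $G\to G_\C$. For a holomorphic map $F$ from $G_\C$ to a Banach space and unit vectors $X_i\in\g_\C$, Cauchy's inequality for $F(\exp z_1X_1\cdots\exp z_mX_m)$ on the polydisc of radius $R/m$ gives
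\begin{equation}\label{cauchy}
\|X_1\cdots X_mF(e)\|\le(m/R)^m\sup_{|g|\le R}\|F(g)\|.
\end{equation}

Let $(\pi,E)$ be a strongly continuous representation of $G$ by isometries of a Banach space. For a smooth vector $v$ we write $Xv$ for $d\pi(X)v$ and set
$$\rho_m(v)=\sup_{X_i\in\g_\C,\ |X_i|\le1}\|X_1\cdots X_mv\|,\qquad \|v\|_s=\sum_{m\ge0}\frac{s^m}{m!}\,\rho_m(v).$$
We call $v$ \emph{entire} if $\|v\|_s<\infty$ for all $s$. These norms make the entire vectors a Fr\'echet space $E_\omega$. The following lemma is due to Goodman \cite{G1}.

\begin{lem}\label{good}
The action of $G$ on $E_\omega$ extends to a holomorphic representation of $G_\C$, with $\pi(\exp X)=e^X=\sum X^k/k!$. A vector is entire if and only if its orbit map extends holomorphically to $G_\C$.
\end{lem}

\begin{proof}
We have $\|e^Xv\|_s\le\|v\|_{s+|X|}$, and $e^X=\pi(\exp X)$ on $E_\omega$ for real $X$. The Campbell--Hausdorff identity for $e^Xe^{X'}v$ holds for small real $X,X'$, hence for small complex ones. The resulting local homomorphism extends to the simply connected group $G_\C$. The converse follows from \eqref{cauchy}.
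\end{proof}

\section{The heat kernel transform on groups of polynomial growth}

\subsection{Derivatives of the heat semigroup}

In this subsection $G$ has polynomial volume growth. By \cite{Gu}, \cite{J}, this is equivalent to all eigenvalues of all $\ad X$, $X\in\g$, being purely imaginary. Then $G$ is unimodular, and $k_t(h)=k_t(e,h)$ satisfies $k_t(h)=k_t(h^{-1})$. For $(\pi,E)$ as above we put $P_t=\int_Gk_t(h)\pi(h)\,dh$. In the right regular representation this is the heat semigroup.

Let $\operatorname{vol}(s)$ be the volume of a ball of radius $s$. By \cite{SC} (see also \cite[Ch.~VIII]{VSC}), for all $t>0$,
$$k_t(h)+\sqrt t\,|\nabla k_t(h)|\le C\operatorname{vol}(\sqrt t)^{-1}e^{-|h|^2/Ct}.$$
Since $\operatorname{vol}(2s)\le C\operatorname{vol}(s)$, for each $b>0$ we get
\begin{equation}\label{sc}
\int_G\big(k_t(h)+\sqrt t\,|\nabla k_t(h)|\big)\,e^{b|h|/\sqrt t}\,dh\le C_b\qquad(t>0).
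\end{equation}

Let $\n$ be the nilradical of $\g$. Choose ideals
$$0=\fa_0\subset\fa_1\subset\dots\subset\fa_r=\n\subset\fa_{r+1}=\g$$
such that $\fa_j/\fa_{j-1}$ is irreducible under $\g$ for $j\le r$. The last quotient is a reductive Lie algebra, possibly zero, so all the quotients are semisimple modules. The ideal $\n$ acts trivially on them. On an irreducible module the image of $\g$ is reductive, with centre acting semisimply. As all eigenvalues are imaginary, the semisimple part is compact and the centre generates a relatively compact group. Thus each $\fa_j/\fa_{j-1}$ has a $G$-invariant Euclidean norm $|\cdot|_j$. We write $\fa_j=\fa_{j-1}\oplus\fv_j$ and transfer this norm to $\fv_j$. Positive weights $w_1,\dots,w_l$ then define a norm on $\fa_l$:
$$p(X_1+\dots+X_l)=\sum_jw_j|X_j|_j\qquad(X_j\in\fv_j).$$
For a word $W=X_1\cdots X_k$ with letters in $\fa_l$ we put $p(W)=\prod p(X_i)$. The empty word is allowed.

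\begin{lem}\label{norm}
There is a constant $b$ with the following property. If $0<\eps\le1$ and $w_{j-1}\le\eps w_j$ for $2\le j\le l$, then for all $X\in\fa_l$
\begin{align*}
p(\Ad(h^{-1})X)&\le e^{b\eps|h|}\,p(X)&&(h\in G),\\
p([Z,X])&\le b\,|Z|\,p(X)&&(Z\in\g),\\
p([Z,X])&\le b\,\eps\,|Z|\,p(X)&&(Z\in\n).
\end{align*}
\end{lem}

\begin{proof}
The operator $\ad Z$ is block triangular. Its diagonal blocks are skew-symmetric, and they vanish if $Z\in\n$. The remaining part has norm at most $C\eps|Z|$ with respect to $p$. This gives the last two inequalities. For the first, differentiate $p(\Ad(h(s)^{-1})X)$ along a minimal geodesic $h(s)$; the skew blocks do not contribute.
\end{proof}

We create derivatives one layer at a time, starting with $\fa_1$. Each layer is given much less time than the one before, so that the estimates already obtained are not destroyed.

\begin{lem}\label{layer}
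Let $1\le l\le r+1$, let $m\ge1$ be an integer and let $R\ge1$. Assume that $w_l=m/R$ and $w_{j-1}\le w_j/R$ for $2\le j\le l$. Put $\theta=1$ if $l\le r$, and $\theta=e^R$ if $l=r+1$. Let $u$ be a smooth vector with
$$\|Wu\|\le B\,\theta^{-k}p(W)$$
for all words $W$ of length $k\le m$ in $\fa_{l-1}$. Then
$$\|WP_{R^2/m}u\|\le C^mB\,p(W)$$
for all words $W$ of length at most $m$ in $\fa_l$. Here $C$ does not depend on $m$, $R$, the weights or $\pi$.
\end{lem}

\begin{proof}
For $0\le i\le m$ let $p_i$ be the norm obtained from $p$ by multiplying $w_1,\dots,w_{l-1}$ by $\theta^{i/m-1}$. Then $p_0\le\dots\le p_m=p$, and Lemma \ref{norm} applies to each $p_i$ with $\eps=1/R$. Put $\tau=w_l^{-2}$ and $u_i=P_{i\tau}u$. Call a letter \emph{new} if it lies in $\fa_l\setminus\fa_{l-1}$. Let $B_i$ be the least constant with $\|Wu_i\|\le B_i\,p_i(W)$ for all words of length at most $m$ in $\fa_l$ having at most $i$ new letters. We have $B_0\le B$ and $m\tau=R^2/m$, so it suffices to prove that $B_{i+1}\le CB_i$.

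Suppose first that $W$ has at most $i$ new letters. Then so does $\Ad(h^{-1})W$, and
$$\|W\pi(h)u_i\|=\|(\Ad(h^{-1})W)u_i\|\le B_i\,e^{b|h|/\sqrt\tau}\,p_i(W),$$
because $m\eps=1/\sqrt\tau$. For $Z\in\g$ we have $ZP_\tau=\int(Zk_\tau)(h^{-1})\pi(h)\,dh$. Hence \eqref{sc} yields
\begin{equation}\label{step}
\|Wu_{i+1}\|\le CB_i\,p_i(W),\qquad \|WZu_{i+1}\|\le CB_i\,w_l|Z|\,p_i(W).
\end{equation}

Now let $W$ have exactly $i+1$ new letters. Write $W=W'ZY_1\cdots Y_j$, where $Z$ is the last new letter. The $\fa_{l-1}$-component of $Z$ is covered by the first inequality in \eqref{step}, so we may assume that $Z\in\fv_l$. Then $w_l|Z|\le Cp_i(Z)$. We have
$$W=W'Y_1\cdots Y_jZ+\sum_{a=1}^jW'Y_1\cdots[Z,Y_a]\cdots Y_j,$$
and $[Z,Y_a]\in\fa_{l-1}$. By \eqref{step} and Lemma \ref{norm},
$$\|Wu_{i+1}\|\le CB_i\,(1+j\kappa/w_l)\,p_i(W),$$
where $\kappa=1/R$ if $l\le r$ and $\kappa=1$ if $l=r+1$. In the first case $j\kappa/w_l=j/m\le1$. In the second case $1+j/w_l\le\theta^{j/m}$, and $\theta^{j/m}p_i(W)\le p_{i+1}(W)$ since $W$ has at least $j$ letters in $\fa_{l-1}$.
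\end{proof}

\begin{prop}\label{est}
For all $t>0$ and $v\in E$ the vector $P_tv$ is entire. There are constants $C$, $A$ and $C_s$, independent of $t$ and $v$, such that
\begin{align}
\|P_tv\|_s&\le C\,e^{C_s/t}\,\|v\|,\label{est1}\\
\|\pi(\exp Y\exp Z)P_tv\|&\le C\exp\big(C(|Y|+e^{|Z|})^A/t\big)\|v\|\label{est2}
\end{align}
for all $s>0$, $Y\in\n_\C$ and $Z\in\g_\C$.
\end{prop}

\begin{proof}
Let $R\ge1$ and $Q\ge R^2$. For $X=X'+X''$ with $X'\in\n_\C$ and $X''\in(\fv_{r+1})_\C$ put $q(X)=|X'|/Q+|X''|/R$. Set $L=(r+1)(Qe^R)^{2^r}$. We claim that there is $C_0\ge1$, independent of $Q$ and $R$, such that
\begin{equation}\label{words}
\|X_1\cdots X_kP_tv\|\le C_0^m\,m^k\,q(X_1)\cdots q(X_k)\,\|v\|\qquad(k\le m,\ mt\ge L).
\end{equation}
We may assume that $v$ is smooth and that the letters are real. Put $R_l=(Qe^R)^{2^{r-l}}$ and $w_l=m/R_l$ for $l\le r$. Then $w_{j-1}/w_j=1/R_j\le1/R_l$ for $2\le j\le l$. So Lemma \ref{layer} can be applied successively for $l=1,\dots,r$, with $R_l$ in place of $R$. We apply it once more for $l=r+1$, with the weights $e^Rw_1,\dots,e^Rw_r,\,m/R$. These are admissible because $e^Rw_r=m/Q\le m/R^2$, and the norm they define is at most $Cmq$. The total time used is at most $L/m\le t$. As $P_s$ is a contraction, \eqref{words} follows.

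Let $m_0=\lceil L/t\rceil$ and $\delta=1/(2eC_0)$. For words of length $k$ we use \eqref{words} with $m=m(k)=\max(k,m_0)$. Since $k^k\le e^kk!$,
\begin{equation}\label{sum}
\sum_{k\ge0}\frac{\delta^k}{k!}\,C_0^{m(k)}m(k)^k\le(eC_0)^{m_0}+2\le Ce^{CL/t}.
\end{equation}
For \eqref{est1}, take $R=C(1+s)$ and $Q=R^2$, with $C$ so large that $q(X)\le\delta$ when $|X|\le s$. For \eqref{est2}, take $R=C(1+|Z|)$ and $Q=R^2+C|Y|$, so that $q(Y)+q(Z)\le\delta$. The series for $e^Ye^ZP_tv$ is then dominated by $\|v\|$ times \eqref{sum}, and $L\le C(|Y|+e^{|Z|})^A$ for some $A$.
\end{proof}

\subsection{Holomorphic extension}

We apply Proposition \ref{est} to the space $E$ of bounded functions on $G$ on which right translation is norm continuous. If $f\in L^\infty(G)$, then $P_{t/2}f\in E$. So $T_tf(z)=(\pi(z)P_tf)(e)$ is a holomorphic extension of $P_tf$ to $G_\C$. Taking $Z=0$ in \eqref{est2}, we obtain:

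\begin{cor}\label{nil}
Let $N$ be a simply connected nilpotent Lie group with any left-invariant metric. Then \eqref{gauss} holds on $N_\C$, in exponential coordinates, for all $t>0$.
\end{cor}

In the same way \eqref{gauss} holds on $N_\C\rtimes K_\C$ for any left-invariant metric on $N\rtimes K$, with $K$ compact and simply connected. Indeed, every point $z$ has the form $k\exp Y\exp Z$ with $k\in K$, $\exp Y\in N_\C$ and $|Y|+e^{|Z|}\le C\la z\ra^C$.

For the opposite direction we need the obstruction of Goodman and Penney \cite{G1}, \cite{P}, in the following form.

\begin{lem}\label{obst}
If $G$ does not have polynomial growth, there is $X\in\g\setminus\{0\}$ which annihilates every entire vector of every unitary representation.
\end{lem}

\begin{proof}
Choose $Y\in\g$ such that $\ad Y$ has an eigenvalue with positive real part. Let $\alpha$ be an eigenvalue with largest real part and $Z\in\g_\C$ an eigenvector. Then $[Z,\bar Z]=0$, as $2\operatorname{Re}\alpha$ is not an eigenvalue. For an entire vector $v$ put $\phi(z,w)=\la e^{zZ+w\bar Z}v,v\ra$. For real $s$ the operator $e^{isY}$ is symmetric on $E_\omega$, and $e^{zZ+\bar z\bar Z}$ is unitary. Hence
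$$|\phi(ze^{is\alpha},\bar ze^{is\bar\alpha})|=|\la e^{zZ+\bar z\bar Z}e^{-isY}v,e^{isY}v\ra|\le\|e^{-isY}v\|\,\|e^{isY}v\|.$$
The mean of $\phi(ze^{is\alpha},\bar ze^{is\bar\alpha})$ over $\arg z$ is $\psi(|z|^2e^{2is\operatorname{Re}\alpha})$, where
$$\psi(\zeta)=\sum_k\la Z^k\bar Z^kv,v\ra\,\zeta^k/k!^2.$$
Letting $s$ run over $[0,\pi/\operatorname{Re}\alpha]$, we see that the entire function $\psi$ is bounded. So $\|Zv\|^2=\|\bar Zv\|^2=-\psi'(0)=0$. Take for $X$ the real or the imaginary part of $Z$.
\end{proof}

\begin{thm}\label{lie}
For a simply connected Lie group $G$ with a left-invariant Riemannian metric, the following are equivalent:
\begin{enumerate}
\item $G$ has polynomial volume growth;
\item $P_tf$ extends holomorphically to $G_\C$ for all $t>0$ and $f\in L^\infty(G)$;
\item $k_t(e,\cdot)$ extends holomorphically to $G_\C$ for some $t>0$.
\end{enumerate}
\end{thm}

\begin{proof}
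We have seen that (1) implies (2), and (2) applied to $k_t(e,\cdot)$ gives (3). Assume (3). Let $\lambda$ be the left regular representation and $v=k_{t/2}(e,\cdot)$. Then $k_t(e,g)=\la\lambda(g)v,v\ra$. This function is smooth, so $v$ is a smooth vector, and $\|X_1\cdots X_mv\|^2$ is, up to sign, one of its derivatives of order $2m$ at $e$. By \eqref{cauchy}, $\rho_m(v)\le C_R(2m/R)^m$ for every $R$, so $v$ is entire. If (1) failed, Lemma \ref{obst} would give $X\ne0$ with $(XP_{t/2}f)(e)=0$ for all $f\in L^2(G)$. This contradicts Lemma \ref{imm}.
\end{proof}

Write $\CO(\Gamma\bs G_\C)$ for the space of left $\Gamma$-invariant holomorphic functions on $G_\C$.

\begin{cor}\label{basis}
Let $G$ have polynomial growth and let $\Gamma<G$ be discrete. Then $T_t$ maps $L^2(\Gamma\bs G)$ continuously into $\CO(\Gamma\bs G_\C)$. Suppose that $\Gamma\bs G$ is compact, and let $\varphi_j$ be an orthonormal basis with $\Delta\varphi_j=-\lambda_j^2\varphi_j$, $\lambda_j\ge0$. Then $\CO(\Gamma\bs G_\C)$ consists exactly of the series
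$$\sum_jc_j\varphi_j^\sim\qquad\text{with}\qquad\sum_j|c_j|^2e^{s\lambda_j}<\infty\ \text{ for all }s,$$
and these converge locally uniformly. In particular $T_t$ has dense image.
\end{cor}

\begin{proof}
Let $E=L^2(\Gamma\bs G)$. By Sobolev's lemma, $v\mapsto\big(z\mapsto(\pi(z)v)(\Gamma)\big)$ maps $E_\omega$ continuously into $\CO(\Gamma\bs G_\C)$. With \eqref{est1} this gives the first assertion. In the compact case the map is onto, by Lemma \ref{good}. It remains to identify $E_\omega$ with the intersection of the domains of the operators $e^{s\sqrt{-\Delta}}$. One inclusion follows from $\|\Delta^kv\|\le(\dim G)^k\rho_{2k}(v)$. For the other, let $v_k$ have $\sqrt{-\Delta}$-spectrum in $[k-1,k)$. Then $v_k=P_{1/k}v_k'$ with $\|v_k'\|\le e^k\|v_k\|$, and \eqref{est1} gives $\|v_k\|_s\le Ce^{(C_s+1)k}\|v_k\|$. So the series in question converge in $E_\omega$.
\end{proof}

\section{Manifolds with a Gaussian complexification}

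In this section $M=\Gamma\bs\tM$ is as in Section 2.1 and $\tM_\C$ is a Gaussian complexification. Functions on $\tM$ are real valued. A \emph{polynomial} on $\tM$ is the restriction of a polynomial on $\R^\nu$, and $\CP_D$ is the space of those of degree at most $D$.

Fix a finite symmetric generating set $S\ni1$ of $\Gamma$, with word length $|\gamma|$. Fix a compact set $U\subset\tM$ such that the translates of its interior cover $\tM$. For a compact set $K$ with interior, $\|u\|_K=\sup_K(|u|+|du|)$ is a norm on the analytic functions on $\tM$; here $|du|$ is the Riemannian length. We write $\dist_K$ for the corresponding distance.

\subsection{Approximation by polynomials}

We first compare the Riemannian length $|\xi|_M$ of a tangent vector with its Euclidean length $|\xi|$.

\begin{lem}\label{metric}
We have $|\xi|_M\le C\la x\ra^C|\xi|$ for all $x\in\tM$ and $\xi\in T_x\tM$.
\end{lem}

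\begin{proof}
Let $|\xi|=1$. Choose real generators of the ideal of $\tM_\C$. The minors of order $\nu-n$ of their Jacobian matrix have no common zero on $\tM_\C$. By the Nullstellensatz, one of them has modulus at least $C^{-1}\la x\ra^{-C}$ at $x$. The implicit function theorem now gives a holomorphic curve $c:\{|\zeta|<\delta\}\to\tM_\C$, with $\delta=C^{-1}\la x\ra^{-C}$, which is real for real $\zeta$ and satisfies $c(0)=x$, $c'(0)=\xi$ and $|c-x|\le1$.

Let $\|f\|_\infty\le1$ and $h=T_1f\circ c$. Then $|h|\le1$ on the real diameter, and $|h|\le e^B$ on the disc, with $B=C\la x\ra^A\ge1$. The two constants theorem gives $\log|h(\zeta)|\le CB|\operatorname{Im}\zeta|/\delta$ for $|\zeta|\le\delta/2$. Cauchy's inequality on the circle of radius $\delta/2B$ shows that $|\xi P_1f|=|h'(0)|\le CB/\delta$. Finally, by Lemma \ref{imm} and the compactness of $M$,
$$|\xi|_M\le C\sup_{\|f\|_\infty\le1}|\xi P_1f|.\qedhere$$
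\end{proof}

\begin{lem}\label{approx}
For every $a>0$ there is $D$ such that, for every compact $K$ with interior,
$$\sup_{\|f\|_\infty\le1}\dist_K(P_tf,\CP_D)=O(t^{-a})\qquad(t\to\infty).$$
\end{lem}

\begin{proof}
By \eqref{gauss}, $F=T_tf$ is bounded by a fixed constant on the part of $\tM_\C$ where $\la z\ra\le t^{1/A}$. Given $z_0\in\tM_\C$, choose generic linear maps $\ell:\C^\nu\to\C^n$ and $w:\C^\nu\to\C$. Then $\ell$ is finite on $\tM_\C$, say of degree $m$, and $\la z\ra\le C\la\ell z\ra$ there. Moreover $\ell$ is unramified at $z_0$, and $w$ separates $z_0$ from the rest of its fibre. Let $z_1,\dots,z_m$ be the fibre over $\zeta\in\C^n$, with multiplicities, and write
$$\sum_iF(z_i)\prod_{j\ne i}(\lambda-w(z_j))=\sum_{k<m}a_k(\zeta)\lambda^k.$$
The $a_k$ are entire, and for large $t$ they are bounded by $C\rho^m$ on the ball of radius $\rho=t^{1/A}/C$. Putting $\zeta=\ell z$ and $\lambda=w(z)$ gives
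$$\delta(z)F(z)=\sum_ka_k(\ell z)\,w(z)^k.$$
Here $\delta(z)$ is the derivative of $\prod_j(\lambda-w(z_j))$ at $\lambda=w(z)$. It is a regular function independent of $F$, and $\delta(z_0)\ne0$. Replacing each $a_k$ by its Taylor polynomial of degree $D'$ causes an error $O(\rho^{m-D'})$ on compact sets.

By the Nullstellensatz, finitely many of the functions $\delta$ generate the unit ideal. Hence, for $D'$ large, $F$ is within $O(t^{-a})$ of a polynomial of bounded degree on each compact subset of $\tM_\C$. Now use Cauchy's inequality for the first derivatives, and take real parts.
\end{proof}

The group $\Gamma$ need not preserve $\CP_D$. Let $V_D$ be the space of all $p\in\CP_D$ such that $p\circ\gamma\in\CP_D$ for all $\gamma\in\Gamma$ and $\|p\circ\gamma\|_U$ is bounded by a polynomial in $|\gamma|$. This space is $\Gamma$-invariant.

\begin{prop}\label{inv}
With $a$ and $D$ as in Lemma \ref{approx},
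$$\sup_{\|f\|_\infty\le1}\dist_U(P_tf,V_D)=O(t^{-a}).$$
\end{prop}

\begin{proof}
Let $W=\bigcap_\gamma\CP_D\circ\gamma$. As $\dim\CP_D<\infty$, this is the intersection of finitely many spaces $E_i=\CP_D\circ\gamma_i$. For finite-dimensional subspaces of a normed space one has
$$\dist\Big(u,\bigcap E_i\Big)\le C\sum_i\dist(u,E_i).$$
Indeed, it is enough to check this for $u\in E_1$, where both sides are norms on $E_1/\bigcap E_i$. Since $P_t$ commutes with $\Gamma$, Lemma \ref{approx} holds with each $E_i$ in place of $\CP_D$. Hence it holds with $W$.

Take $K=SU$. Given $t$ and $f$, choose $c(\gamma)\in W$ with $\|(P_tf)\circ\gamma-c(\gamma)\|_K\le Ct^{-a}$ for all $\gamma\in\Gamma$. Then
\begin{equation}\label{pseudo}
\|c(\gamma s)-c(\gamma)\circ s\|_U\le Ct^{-a}\qquad(\gamma\in\Gamma,\ s\in S).
\end{equation}
Let $\bar c(\gamma)$ be the class of $c(\gamma)$ in $W/V_D$, and let $\beta=\sup_\gamma\|\bar c(\gamma)\|$. This is finite by \eqref{gauss}. We must show that $\beta=O(t^{-a})$.

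Suppose that $\beta t^a\to\infty$ along a sequence of pairs $(t,f)$. After translating $f$ we may assume that $\|\bar c(1)\|\ge\beta/2$. Let $\bar w\ne0$ be a limit point of $\bar c(1)/\beta$. By \eqref{pseudo}, $\|\bar w\circ\gamma\|\le1$ for all $\gamma$. Let $W'\supset V_D$ be the preimage in $W$ of the span of this orbit. Then $\Gamma$ acts on $W'$ by block triangular matrices. One diagonal block is bounded and the other grows polynomially. The off-diagonal block of a product of $k$ generators is a sum of $k$ terms, each polynomially bounded in $k$. So $W'\subset V_D$, contrary to $\bar w\ne0$.
\end{proof}

\subsection{The growth of $\Gamma$}

We use the following facts from semialgebraic geometry.
\begin{itemize}
\item[(S1)] A continuous semialgebraic map is semialgebraically trivial over each piece of a finite semialgebraic partition of the target (Hardt; \cite[Sect.~9.3]{BCR}). In particular, lying in the same connected component of a member of a semialgebraic family is a semialgebraic condition.
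\item[(S2)] A semialgebraic function of one variable is polynomially bounded at infinity. A semialgebraic set has the same dimension as its Zariski closure \cite[Sects.~2.6, 2.8]{BCR}.
\item[(S3)] For a semialgebraic family of subsets $F_h$ of $\R^\nu$ there is $C$ with the following property. If $B_T$ is the closed ball of radius $T$ about $0$, then any two points of a component of $F_h\cap B_T$ are joined in it by a path of Euclidean length at most $CT$ \cite[Ch.~4]{YC}.
\end{itemize}

The polynomials $p(x)-p(y)$, $p\in\bigcup_DV_D$, generate a finitely generated ideal. So we can choose $V=V_{D_0}$ such that every element of every $V_D$ is constant on the fibres of the evaluation map
$$\Phi:\tM\to V^*.$$
This map is polynomial, and $\Phi(\gamma x)=\varrho(\gamma)\Phi(x)$ for a representation $\varrho$ with
\begin{equation}\label{rho}
\|\varrho(\gamma)\|\le C(1+|\gamma|)^C.
\end{equation}
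So far $\Phi$ could be constant. The main point of the next proof is that its fibres are compact.

\begin{prop}\label{growth}
The group $\Gamma$ is virtually nilpotent.
\end{prop}

\begin{proof}
Let $H$ be the union of those connected components of the Zariski closure of $\varrho(\Gamma)$ in $GL(V^*)$ which meet $\varrho(\Gamma)$. Fix $q\in\Phi(\tM)$ and put $F_h=\Phi^{-1}(hq)$. Consider the closed semialgebraic subset
$$\Sigma=\{(h,x)\in H\times\tM: x\in F_h\}$$
of $H\times\tM$ and its projection to $H$. The projection is equivariant for the action $\gamma(h,x)=(\varrho(\gamma)h,\gamma x)$. So the set of points of $H$ near which it is not topologically trivial is $\varrho(\Gamma)$-invariant. By (S1), this set lies in a semialgebraic set of smaller dimension than $H$. Every coset $\varrho(\Gamma)h$ is Zariski dense in $H$, so the set is empty by (S2). Thus $\Sigma\to H$ is a fibre bundle with fibre $F_1$.

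For $R\ge1$ let $\theta(R)$ be the infimum of all $T\ge R$ such that, whenever $h\in H$ and $\|h\|+\|h^{-1}\|\le R$:
\begin{itemize}
\item every component of $F_h$ meets $B_T$;
\item two points of $B_R$ in the same component of $F_h$ lie in the same component of $F_h\cap B_T$.
\end{itemize}
The closed semialgebraic set $F_1$ has finitely many components. Every compact subset of it lies in a compact set which meets each component in a non-empty connected set. Covering the compact set of these $h$ by finitely many trivializations, we see that $\theta(R)<\infty$. The function $\theta$ is non-decreasing, and it is semialgebraic by (S1). So $\theta(R)\le CR^C$.

Let $d_\Phi(x,y)$ be the infimum of the Riemannian lengths of paths from $x$ to $y$ along which $\Phi$ is constant. It is $\Gamma$-invariant. From the bound on $\theta$, (S3), Lemma \ref{metric} and \eqref{rho} we obtain
\begin{equation}\label{fib}
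d_\Phi(x,y)\le C\big(|\gamma|+\la x\ra+\la y\ra\big)^C
\end{equation}
whenever $x$ and $y$ lie in the same component of $\gamma^{-1}F_1=F_{\varrho(\gamma)^{-1}}$.

Let $F$ be a component of $F_1$. For each $\gamma$ choose $y_\gamma\in\gamma^{-1}F$ with $\la y_\gamma\ra\le C(1+|\gamma|)^C$, and put $x_0=y_1$. For $s\in S$ the point $sy_{\gamma s}$ also lies in $\gamma^{-1}F$, and by \eqref{temp} it obeys a bound of the same kind. So \eqref{fib} gives
$$d_\Phi(\gamma y_\gamma,\gamma s\,y_{\gamma s})=d_\Phi(y_\gamma,sy_{\gamma s})\le C(1+|\gamma|)^C.$$
Summing along a shortest word, we get $d_\Phi(x_0,\gamma y_\gamma)\le C(1+|\gamma|)^C$. Given $x\in F$, choose $\gamma$ with $\gamma^{-1}x\in U$. Then $|\gamma|\le C(1+d(x_0,x))$, and \eqref{fib} applies to $\gamma^{-1}x$ and $y_\gamma$. Altogether there is $b$ with
\begin{equation}\label{dist}
d_\Phi(x_0,x)\le C(1+d(x_0,x))^b\qquad(x\in F).
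\end{equation}

Suppose that $F$ is not compact. Then for each $t$ there is $x\in F$ with $d(x_0,x)=t^2$. Let $f$ be the indicator function of the Riemannian ball of radius $t^2/2$ about $x_0$. By \eqref{tail}, $P_tf(x_0)-P_tf(x)\ge1/2$ for large $t$. On the other hand, apply Proposition \ref{inv} to all translates of $f$. Since the elements of $V_D$ are constant on the fibres of $\Phi$, the derivative of $P_tf$ along any unit speed path in a fibre is $O(t^{-a})$. With \eqref{dist} this gives $1/2\le Ct^{2b-a}$. As $a$ is arbitrary, this is absurd.

Hence $F_1$ is compact and $\Sigma\to H$ is proper. Since $(\varrho(\gamma),\gamma x_0)\in\Sigma$ and $\Gamma$ acts properly on $\tM$, only finitely many $\gamma$ satisfy $\|\varrho(\gamma)-1\|\le1/2$. By \eqref{rho}, the elements with $|\gamma|\le R$ are mapped into the ball of radius $T=C(1+R)^C$ in $\operatorname{End}V^*$. Cover this ball by $CT^C$ sets of diameter $1/2T$. If $\varrho(\gamma)$ and $\varrho(\gamma')$ lie in the same set, then $\|\varrho(\gamma^{-1}\gamma')-1\|\le1/2$. So $\Gamma$ has polynomial growth, and it is virtually nilpotent by \cite{Gr}.
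\end{proof}

\subsection{Characterization of infranilmanifolds}

Let $\Gamma'<\Gamma$ be torsion-free, nilpotent and of finite index, and put $M'=\Gamma'\bs\tM$. By Mal'cev's theorem, $\Gamma'$ is a cocompact and Zariski dense lattice in a simply connected nilpotent Lie group $N$ \cite[Ch.~II]{Ra}. In view of (S2):
\begin{equation}\label{dense}
\text{a non-empty $\Gamma'$-invariant semialgebraic subset of $N$ has interior.}
\end{equation}

\begin{lem}\label{poly}
Let $u$ be a smooth function on $\tM$ with $\Delta^ju=0$. Suppose that $u,\Delta u,\dots,\Delta^{j-1}u$ have polynomial growth with respect to $d$. Then $u$ is a polynomial.
\end{lem}

\begin{proof}
Put $u_t=\sum_{i<j}(-t)^i\Delta^iu/i!$. By uniqueness for the heat equation, $P_tu_t=u$. Let $f_t$ be the product of $u_t$ with the indicator function of the ball of radius $t^2$ about a fixed point. Then $\|f_t\|_\infty\le Ct^b$ for some $b$, and $P_tf_t\to u$ uniformly on $U$ by \eqref{tail}. Lemma \ref{approx} with $a>b$ shows that $u$ is a uniform limit on $U$ of elements of one space $\CP_D$. So $u$ agrees with a polynomial on $U$, and hence everywhere, since it is analytic.
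\end{proof}

Let $\sigma_0$ be a faithful unipotent representation of $N$, and let $\sigma=\sigma_0\oplus(\sigma_0\otimes\sigma_0)$. In a suitable basis $\sigma(N)\subset1+\fu$, where $\fu$ is the associative algebra of strictly upper triangular matrices. We call a matrix-valued function $\Theta$ on $\tM$ \emph{equivariant} if $\Theta(\gamma x)=\sigma(\gamma)\Theta(x)$ for $\gamma\in\Gamma'$. The Laplacian preserves equivariance, and continuous equivariant functions have polynomial growth with respect to $d$.

\begin{lem}\label{theta}
There is an equivariant map $\Theta:\tM\to1+\fu$ such that $\Theta$ and $\Delta\Theta$ have polynomial entries.
\end{lem}

\begin{proof}
As $N$ is contractible, there is a smooth $\Gamma'$-equivariant map $\phi_0:\tM\to N$. Let $\CS_i$ be the space of smooth equivariant functions with values in $\fu^i$. For $\Theta=\sigma\circ\phi_0$ we have $\Delta\Theta\in\CS_1$.

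Suppose that $\Delta^i\Theta\in\CS_i$. Modulo $\fu^{i+1}$ this is a function on the compact manifold $M'$, so it is the sum of a constant and a function $\Delta^i\psi$. Regard $\psi$ as having values in a complement of $\fu^{i+1}$ in $\fu^i$, and replace $\Theta$ by $\Theta-(\sigma\circ\phi_0)\psi$. Then $\Delta^i\Theta$ is constant modulo $\fu^{i+1}$, and so $\Delta^{i+1}\Theta\in\CS_{i+1}$. After finitely many steps $\Delta^j\Theta=0$. Now Lemma \ref{poly} applies to the entries of $\Theta$ and $\Delta\Theta$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $M$ be a compact connected analytic Riemannian manifold.
\begin{enumerate}
\item If $\tM$ has a Gaussian complexification, then $\pi_1(M)$ is virtually nilpotent, and a finite cover of $M$ is a fibre bundle over a compact nilmanifold with simply connected fibres.
\item Let $M$ be aspherical. Then $\tM$ has a Gaussian complexification if and only if it is isometric to a nilpotent Lie group with a left-invariant metric, that is, if and only if $M$ is an infranilmanifold.
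\end{enumerate}
\end{thm}

\begin{proof}
(1) The first assertion is Proposition \ref{growth}. A weak Mal'cev basis of $\fu$ through the Lie algebra of $\sigma(N)$ gives a bijection
$$N\times\R^m\to1+\fu,\qquad(g,y)\mapsto\sigma(g)c(y),$$
which is polynomial in both directions \cite[Sect.~1.2]{CG}. Write $\Theta(x)=\sigma(\phi(x))\,c(\chi(x))$. Then $\phi:\tM\to N$ is polynomial and $\Gamma'$-equivariant, and $\chi$ is polynomial and $\Gamma'$-invariant.

The critical values of $\phi$ form a $\Gamma'$-invariant semialgebraic set, which has measure zero by Sard's theorem. By \eqref{dense} it is empty. So $\phi$ induces a submersion of compact manifolds $M'\to\Gamma'\bs N$, which is a fibre bundle. If $F$ is the fibre, then $\tM\simeq N\times F$, because $N$ is contractible. Thus $F$ is connected and simply connected.

(2) One direction is Corollary \ref{nil}. For the other, note that $F$ is now a closed contractible manifold, hence a point. So $\phi$ is a diffeomorphism.

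Every $\Gamma'$-invariant polynomial on $\tM$ is constant. Indeed, the image under $\phi$ of a non-empty level set has interior by \eqref{dense}. This applies to $\chi$. After multiplying $\Theta$ on the right by a constant matrix, we therefore have $\Theta=\sigma\circ\phi$. It also applies to the entries of $\Theta^{-1}\Delta\Theta$, which are polynomials because $\Theta$ is unipotent. Identifying $\tM$ with $N$ by means of $\phi$, we conclude that
$$\Delta\sigma_0=\sigma_0B_1,\qquad\Delta(\sigma_0\otimes\sigma_0)=(\sigma_0\otimes\sigma_0)B_2$$
with constant matrices $B_1$ and $B_2$.

Let $g^{ij}(x)$ be the coefficients of the dual metric with respect to a left-invariant frame $X_1,\dots,X_n$ of $N$. Then
$$\Delta(uv)-u\Delta v-v\Delta u=2\sum_{i,j}g^{ij}\,X_iu\,X_jv.$$
Applying this to the entries of $\sigma_0$ gives
$$2\sum_{i,j}g^{ij}(x)\,d\sigma_0(X_i)\otimes d\sigma_0(X_j)=B_2-B_1\otimes1-1\otimes B_1.$$
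Since $d\sigma_0$ is injective, the $g^{ij}$ are constant. Hence the metric is left-invariant.
\end{proof}

\begin{rem}
By (1), a compact locally symmetric space of the non-compact type has no Gaussian complexification, whichever analytic metric is put on it. By (2), the only such metrics on a torus are the flat ones.
\end{rem}

\begin{rem}
Entire extension alone does not suffice in (2). Let $G=\R^2\rtimes\R$ be the universal cover of the motion group of the plane, with a non-flat left-invariant metric. The lattice $\Z^2\times2\pi\Z$ acts on $G_\C=\C^3$ by translations, and its quotient of $G$ is a torus. By Theorem \ref{lie} the heat kernel transform is entire. By Theorem \ref{main} it violates \eqref{gauss}.
\end{rem}

\begin{rem}
Condition \eqref{temp} was used only in Proposition \ref{growth}. It can therefore be dropped if $\pi_1(M)$ is known to be virtually nilpotent. We do not know whether it can be dropped in general, nor whether \eqref{gauss} at a single time is enough.
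\end{rem}

\begin{thebibliography}{KTX2}

\bibitem[A]{A} G. Alexopoulos, Random walks on discrete groups of polynomial volume growth, \emph{Ann. Probab.} 30 (2002).

\bibitem[AL]{AL} M. Avellaneda and F.-H. Lin, Un th\'eor\`eme de Liouville pour des \'equations elliptiques \`a coefficients p\'eriodiques, \emph{C. R. Acad. Sci. Paris} 309 (1989).

\bibitem[B]{B} V. Bargmann, On a Hilbert space of analytic functions and an associated integral transform, \emph{Comm. Pure Appl. Math.} 14 (1961).

\bibitem[Ba]{Ba} O. Baues, Infra-solvmanifolds and rigidity of subgroups in solvable linear algebraic groups, \emph{Topology} 43 (2004).

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[CM]{CM} T. Colding and W. Minicozzi, Harmonic functions on manifolds, \emph{Ann. of Math.} 146 (1997).

\bibitem[CG]{CG} L. Corwin and F. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge Univ. Press, 1990.

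\bibitem[G1]{G1} R. Goodman, Analytic and entire vectors for representations of Lie groups, \emph{Trans. Amer. Math. Soc.} 143 (1969).

\bibitem[G2]{G2} R. Goodman, Complex Fourier analysis on a nilpotent Lie group, \emph{Trans. Amer. Math. Soc.} 160 (1971).

\bibitem[Gr]{Gr} M. Gromov, Groups of polynomial growth and expanding maps, \emph{Publ. Math. IH\'ES} 53 (1981).

\bibitem[Gu]{Gu} Y. Guivarc'h, Croissance polynomiale et p\'eriodes des fonctions harmoniques, \emph{Bull. Soc. Math. France} 101 (1973).

\bibitem[H]{H} B. Hall, The Segal--Bargmann ``coherent state'' transform for compact Lie groups, \emph{J. Funct. Anal.} 122 (1994).

\bibitem[HM]{HM} B. Hall and J. Mitchell, The Segal--Bargmann transform for compact quotients of symmetric spaces of the complex type, arXiv:0710.0012.

\bibitem[J]{J} J. Jenkins, Growth of connected locally compact groups, \emph{J. Funct. Anal.} 12 (1973).

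\bibitem[Kl]{Kl} B. Kleiner, A new proof of Gromov's theorem on groups of polynomial growth, \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem[KOS]{KOS} B. Kr\"otz, G. \'Olafsson and R. Stanton, The image of the heat kernel transform on Riemannian symmetric spaces of the noncompact type, \emph{Int. Math. Res. Not.} (2005).

\bibitem[KS]{KS} B. Kr\"otz and R. Stanton, Holomorphic extensions of representations II: geometry and harmonic analysis, \emph{Geom. Funct. Anal.} 15 (2005).

\bibitem[KTX1]{KTX1} B. Kr\"otz, S. Thangavelu and Y. Xu, The heat kernel transform for the Heisenberg group, \emph{J. Funct. Anal.} 225 (2005).

\bibitem[KTX2]{KTX2} B. Kr\"otz, S. Thangavelu and Y. Xu, Heat kernel transform for nilmanifolds associated to the Heisenberg group, \emph{Rev. Mat. Iberoam.} 24 (2008).

\bibitem[Ne]{Ne} E. Nelson, Analytic vectors, \emph{Ann. of Math.} 70 (1959).

\bibitem[P]{P} R. Penney, Entire vectors and holomorphic extension of representations, \emph{Trans. Amer. Math. Soc.} 198 (1974).

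\bibitem[Ra]{Ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[SC]{SC} L. Saloff-Coste, Analyse sur les groupes de Lie \`a croissance polyn\^omiale, \emph{Ark. Mat.} 28 (1990).

\bibitem[Se]{Se} S. Sen, Segal--Bargmann transform and Paley--Wiener theorems on motion groups, arXiv:1001.2119.

\bibitem[S]{S} M. Stenzel, The Segal--Bargmann transform on a symmetric space of compact type, \emph{J. Funct. Anal.} 165 (1999).

\bibitem[VSC]{VSC} N. Varopoulos, L. Saloff-Coste and T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge Univ. Press, 1992.

\bibitem[W]{W} J. A. Wolf, On locally symmetric spaces of non-negative curvature and certain other locally homogeneous spaces, \emph{Comment. Math. Helv.} 37 (1963).

\bibitem[YC]{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

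\end{thebibliography}

\end{document}
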